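\documentclass[twocolumn,amsmath,amssymb,nofootinbib,11pt,a4paper]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{bm}

\begin{document}

\title{Exclusion of Covariant Horava-Lifshitz Gravity by the planetary gravitomagnetic field and the arrival time of GW170817}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational constant $G$ of covariant Horava-Lifshitz gravity may differ from Newton's constant $G_N$, and frame dragging measures their ratio. A satellite gradiometer has been forecast to bound $|G/G_N-1|$ by $2.5\times10^{-3}$, LARES-2 has reached $2\times10^{-3}$, and other post-Newtonian tests imply a few parts in $10^5$. We show that no value of the ratio is allowed in the projectable theory with universal matter coupling, throughout the post-Newtonian regime in which these bounds are derived. For arbitrary smooth coupling functions we obtain $G/G_N=\frac49c_0^2(1+\gamma_T)^2$, where $c_0$ is the speed of gravitational waves and $\gamma_T$ is their Shapiro-delay parameter. GW170817 then requires $G/G_N=16/9$, in conflict with frame dragging. The uncertainty in the mass of the Galactic halo limits the probability of an accidental cancellation to $4\times10^{-6}$. For the linear couplings used in the literature, an independent cosmological argument gives a delay above $10^7$ years, which no tuning removes. One additional operator restores luminal propagation. In that extension we find $|G/G_N-1|\le2.6\times10^{-7}$ for $|\lambda-1|\ge10^{-3}$.
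\end{abstract}

\maketitle

\onecolumngrid
\noindent\textbf{Keywords:} Horava-Lifshitz gravity; gravitomagnetism; gravitational constant; gravitational waves; Shapiro delay; parametrized post-Newtonian formalism
\bigskip
\twocolumngrid

\section{Introduction}

General relativity (GR) is not perturbatively renormalizable, and its union with quantum mechanics remains an open problem. Horava-Lifshitz gravity improves the ultraviolet behavior by letting time and space scale differently~\cite{Horava}. The price is a preferred foliation and a troublesome scalar graviton. Horava and Melby-Thompson removed the scalar with a local U(1) symmetry~\cite{HMT}, and da Silva extended this covariant theory to any value of the kinetic coupling $\lambda$~\cite{daSilva}. To pass the solar system tests, matter must couple to the U(1) gauge field~\cite{LMW}. Lin, Mukohyama, Wang and Zhu introduced a universal coupling of this kind, with two constants $a_1$ and $a_2$. They computed the parametrized post-Newtonian (PPN) parameters and found a viable region~\cite{LMWZ}.

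The gravitomagnetic field of a rotating planet in this theory is the GR field multiplied by $\eta=G/G_N$. Radicella et al.\ used this fact to constrain $\eta$ with Gravity Probe B and LAGEOS~\cite{Radicella}. Zhang et al.\ proposed a differential measurement with an orbiting gradiometer and forecast a sensitivity $|\eta-1|=2.5\times10^{-3}$~\cite{Zhang}. LARES-2 has since confirmed the GR value of frame dragging to about $0.2\%$~\cite{LARES2}. An indirect bound of a few parts in $10^5$ follows from the PPN parameters $\gamma$ and $\alpha_1$~\cite{LMWZ,Cassini,LLR}.

All these bounds describe neighborhoods of the point $\eta=a_1=1$, $a_2=0$. The PPN metric at that point is the one of GR, so improving them cannot rule out the theory. In the present work we combine the gravitomagnetic field with the propagation of gravitational waves (GWs). At that same point, a GW suffers only three quarters of the Shapiro delay of light. More generally, the ratio of the two delays is tied to $\eta$. The nearly simultaneous arrival of GW170817 and GRB 170817A~\cite{LVC} then leaves no allowed region.

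Several ingredients come from earlier work. GW170817 has been used to fix the constant GW speed in Horava gravity without the U(1) symmetry~\cite{GSS}, and its Shapiro delay has been used against other theories~\cite{LVC,Boran}. Minazzoli et al.\ showed that the usual Shapiro-delay bounds depend on the zero of the potential and on unmodeled distant masses~\cite{Minazzoli}. We meet this objection with a statistical argument, related in spirit to that of Nusser~\cite{Nusser}. The effect of a homogeneous gauge field on tensor modes, and the constraint that this field imposes on cosmology, appear in Refs.~\cite{WangWu,Huang}, which predate the universal coupling. To our knowledge, the relation between $\eta$ and the GW delay and the resulting exclusion are new.

In Sec.~\ref{sec2} we review the theory and explain the test. In Sec.~\ref{sec3} we derive the delay signal. In Sec.~\ref{sec4} we compare it with the data, and Sec.~\ref{sec5} contains the conclusions. The speed of light is set to one.

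\section{The gravitomagnetism of covariant Horava-Lifshitz gravity and the test scheme}
\label{sec2}

We consider the projectable theory studied in Refs.~\cite{Radicella,Zhang}. Its fields are the lapse $N(t)$, the shift $N^i$, the spatial metric $g_{ij}$, the gauge field $A$ and the prepotential $\phi$. We use the gauge $\phi=0$, $N=1$, in which the U(1)-invariant scalar $\sigma$ equals $A$. At long wavelengths the action is~\cite{LMWZ}
\begin{align}
S_g=\frac{1}{16\pi G}\int dt\,d^3x\sqrt g\,\big[&K_{ij}K^{ij}-\lambda K^2+nR\nonumber\\
&+2\Lambda_g\sigma-2\Lambda\big],
\label{action}
\end{align}
where $K_{ij}=\frac12(-\dot g_{ij}+2\nabla_{(i}N_{j)})$, $R$ is the curvature scalar of $g_{ij}$, and
\begin{equation}
n=\xi-\sigma\equiv\xi(1+u).
\end{equation}
The constant $\xi$ is called $-\gamma_1$ in Ref.~\cite{LMWZ}, and we leave it free. Healthy tensor modes require $G>0$ and $\xi>0$. All matter couples minimally to the metric with components
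\begin{equation}
\tilde N=F(\sigma),\quad \tilde N^i=N^i,\quad \tilde g_{ij}=\Omega^2(\sigma)g_{ij}.
\end{equation}
A shift of $\sigma$ and a choice of units give $\sigma=0$ and $F=\Omega=1$ at the ambient value of the field. We define
\begin{gather}
a_1=-F'(0),\qquad a_2=-\Omega'(0),\nonumber\\
p=a_1\xi,\qquad q=a_2\xi .
\end{gather}
References~\cite{LMWZ,Radicella,Zhang} use the \emph{linear couplings}
\begin{align}
F&=1-a_1\sigma=1+pu,\nonumber\\
\Omega&=1-a_2\sigma=1+qu .
\label{linear}
\end{align}
Unless stated otherwise we allow any smooth $F$ and $\Omega$, for which Eq.~(\ref{linear}) holds to first order.

Let $\Pi_{ij}=K_{ij}-\lambda Kg_{ij}$ and $D_t=\partial_t-\pounds_{\bm N}$. Variation with respect to $\sigma$, $N^i$ and $g_{ij}$ gives
\begin{gather}
R-2\Lambda_g=16\pi G\,\Omega^2(3F\Omega'P-F'\Omega\rho),\label{Aeq}\\
\nabla^j\Pi_{ij}=8\pi G\,j_i,\label{Neq}\\
D_t\Pi_{ij}-nG_{ij}+(\nabla_i\nabla_j-g_{ij}\nabla^2)n=Q_{ij}.\label{geq}
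\end{gather}
Here $\rho$ and $P$ are the physical energy density and mean pressure, $j_i$ is the momentum density, and $G_{ij}$ is the Einstein tensor of $g_{ij}$. The term $Q_{ij}$ collects the matter stress, the terms in $\Lambda$ and $\Lambda_g$, and terms quadratic in $K_{ij}$. Variation of $N(t)$ gives one global condition, which we do not need.

The weak-field solution is known~\cite{LMWZ}. We rederive what we need, because its dependence on $\xi$ is essential. As in that work, $\Lambda$ and $\Lambda_g$ are neglected on local scales. At leading order, Eq.~(\ref{geq}) reads
\begin{equation}
G_{ij}-\partial_i\partial_ju+\delta_{ij}\nabla^2u=0 .
\end{equation}
The left side is the linearized Einstein tensor of $(1+2u)g_{ij}$. In three dimensions that metric is therefore flat, and we may take $g_{ij}=(1-2u)\delta_{ij}$. Equation~(\ref{Aeq}) becomes $\nabla^2u=4\pi Ga_1\rho$. The Newtonian potential is defined by $\tilde N=1-U$, so $U=-pu$ and $G_N=a_1pG$. Writing $\tilde g_{ij}=(1+2\gamma U)\delta_{ij}$, we obtain
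\begin{equation}
\eta=\frac{1}{a_1p}=\frac{\xi}{p^2},\qquad \gamma=\frac{1-q}{p}.
\label{etagamma}
\end{equation}

In static vacuum, Eqs.~(\ref{Aeq}) and (\ref{geq}) are the static Einstein equations with lapse $n$. Outside a spherical body we thus have $1+u=(1-m/2r)/(1+m/2r)$ in isotropic coordinates, with $U=pm/r$. For the linear couplings, $F^2=1-2U+(1+1/p)U^2+\dots$, and hence
\begin{equation}
2\beta-1=1/p .
\label{beta}
\end{equation}

The gravitomagnetic sector follows from the kinetic term and the matter coupling $\rho\,\bm v\cdot\bm N$. Split $\bm N=\bm N^T+\nabla B$ with $\nabla\cdot\bm N^T=0$, and put $Y=\nabla^2B$. Using $-u=a_1\eta U$ and the continuity equation, these terms give
\begin{widetext}
\begin{equation}
L=\int d^3x\left\{\frac{(\partial_iN^T_j)^2}{32\pi G}+\rho\,\bm v\cdot\bm N^T
+\frac{3(1-3\lambda)a_1^2\eta^2\dot U^2-2[(1-3\lambda)a_1+2]\eta\dot UY+(1-\lambda)Y^2}{16\pi G}\right\}.
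\end{equation}
\end{widetext}
Let $\nabla^2\bm V=-4\pi G_N\rho\bm v$. Then $\bm N^T=-4\eta\bm V^T$, so frame dragging is $\eta$ times its GR value. Eliminating $\bm N^T$ and $Y$ leaves
\begin{gather}
L=\int d^3x\Big[-2\eta\rho\,\bm v\cdot\bm V+\frac{\eta(1+X)}{8\pi G_N}\dot U^2\Big],\nonumber\\
X=(a_1-1)^2\,\frac{3\lambda-1}{\lambda-1}.
\end{gather}
For two point masses, $\int\dot U_1\dot U_2\,d^3x=2\pi G_N^2m_1m_2w/r$, where $w=\bm v_1\cdot\bm v_2-(\bm v_1\cdot\hat{\bm r})(\bm v_2\cdot\hat{\bm r})$. The terms of the PPN Lagrangian bilinear in the two velocities are~\cite{Will}
\begin{equation*}
\frac{G_Nm_1m_2}{2r}\big[(1+\alpha_2)w-(4\gamma+4+\alpha_1)\bm v_1\cdot\bm v_2\big].
\end{equation*}
Comparison gives
\begin{equation}
\eta=\frac{1+\gamma}{2}+\frac{\alpha_1}{8},\qquad 1+\alpha_2=\eta(1+X).
\label{alphas}
\end{equation}

The solution for $Y$ has a pole at $\lambda=1$, which is also present in the metric used in Refs.~\cite{Radicella,Zhang}. We therefore work in the \emph{post-Newtonian regime}, where $|\lambda-1|$ is large compared with $U$ and $v^2$. These are about $10^{-6}$ in the solar system and the Galaxy, and at most about $10^{-4}$ on the path of GW170817.

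The idea of the test can be read from the action. In GR the lapse multiplies $R$ and divides the kinetic term. In Eq.~(\ref{action}), $n$ multiplies $R$ but is absent from the kinetic term. Static fields and first post-Newtonian orbits do not notice the omission. A GW does: its coordinate speed scales as $\sqrt n$, whereas in GR it would scale as $n$. The gravitomagnetic field fixes the normalization of the kinetic term relative to Newtonian gravity, and so it fixes the size of the mismatch with light.

\section{Derivation of the delay signal}
\label{sec3}

Consider a short wave on an arbitrary smooth background with $n>0$,
\begin{equation}
(\delta g_{ij},\delta N_i,\delta n)=(h_{ij},\nu_i,f)\,e^{i\Theta}.
\end{equation}
Put $k_i=\partial_i\Theta$, $k^2=g^{ij}k_ik_j$ and $\omega=-D_t\Theta$. At leading order in geometric optics we keep only the terms with two derivatives of the perturbation. The matter sources and $Q_{ij}$ do not contribute at this order.

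A spatial diffeomorphism sets $k^ih_{ij}=0$. Equation~(\ref{Aeq}) then gives $k^2h^i{}_i=0$, so $h_{ij}$ is transverse and traceless. The extrinsic curvature changes by $\frac i2(\omega h_{ij}+2k_{(i}\nu_{j)})$, and Eq.~(\ref{Neq}) becomes
\begin{equation}
k^2\nu_i+(1-2\lambda)k_i\,k^j\nu_j=0 .
\end{equation}
For $\lambda\ne1$ this implies $\nu_i=0$. The trace of Eq.~(\ref{geq}) gives $f=0$, and the remaining part is
\begin{equation}
(\omega^2-nk^2)\,h_{ij}=0 .
\label{cone}
\end{equation}
Light obeys $\omega^2=(F/\Omega)^2k^2$, with the same shift and the same $g_{ij}$. The speed of GWs relative to light, in the preferred frame, is therefore
\begin{equation}
c_T=\frac{\sqrt{\xi-\sigma}\;\Omega(\sigma)}{F(\sigma)} .
\label{cT}
\end{equation}
This is a locally measurable quantity, and it does not involve $\lambda$.

Now insert the weak-field solution, and write $c_0=\sqrt\xi$. The coordinate speed of light is $1-(1+\gamma)U$. That of GWs is
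\begin{equation}
c_0\big(1+\tfrac12u+u\big)\equiv c_0\big[1-(1+\gamma_T)U\big],
\end{equation}
where the term $\frac12u$ comes from $\sqrt n$ and the term $u$ from $g_{ij}$. Since $U=-pu$, we have $1+\gamma_T=3/(2p)$. Eliminating $p$ with Eq.~(\ref{etagamma}) gives our central relation,
\begin{equation}
\boxed{\ \frac{G}{G_N}=\frac49\,c_0^2\,(1+\gamma_T)^2\ }
\label{main}
\end{equation}
It contains neither $\lambda$ nor the coupling functions. Equivalently, $c_T=c_0(1+\kappa U)$ with
\begin{equation}
\kappa\equiv\gamma-\gamma_T=1+\gamma\mp\frac{3\sqrt\eta}{2c_0},
\label{kappa}
\end{equation}
where the upper sign applies for $p>0$. For the linear couplings, Eq.~(\ref{beta}) gives the alternative form
\begin{equation}
\kappa=\gamma+\tfrac52-3\beta .
\label{kappalin}
\end{equation}
The GR values $\gamma=\beta=\eta=1$ thus give $\kappa=1/2$, whereas GR itself has $\kappa=0$.

Let light and a GW leave together from a source at distance $D$. To first order in $c_0-1$ and $U$, the light arrives later by
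\begin{equation}
\Delta t=(c_0-1)D+\kappa\int_0^DU\,dl .
\label{delay}
\end{equation}
Motions of the masses change their contributions by a relative amount of order $v$.

The field $\sigma$ also varies with the expansion of the Universe. Take the linear couplings and a homogeneous, isotropic solution, with $\sigma=0$ today. The physical scale factor is $\Omega$ times that of $g_{ij}$. At redshift $z$ we therefore have $R=R_0y^2$, where $y=(1+z)\Omega$. We allow dust, radiation and vacuum energy in the matter sector,
\begin{align}
\rho&=\rho_m(1+z)^3+\rho_r(1+z)^4+\rho_v,\nonumber\\
P&=\tfrac13\rho_r(1+z)^4-\rho_v .
\end{align}
Define $b=1-q/p$ and $\rho_k=pR_0/(16\pi G_N)$. Since $a_2F=a_1(\Omega-b)$, the right side of Eq.~(\ref{Aeq}) is $16\pi Ga_1\Omega^2[\Omega\rho-3(\Omega-b)P]$. That equation therefore states that
\begin{align}
\Phi={}&\rho_my^3-\rho_ky^2+b\rho_r(1+z)^2y^2\nonumber\\
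&+\rho_v(4\Omega^3-3b\Omega^2)
\label{Phi}
\end{align}
is independent of $z$. This statement is exact for every $\lambda$, $\Lambda$ and $\Lambda_g$.

For dust alone it makes $y$ constant, so the whole expansion must come from $\Omega=1+qu$. The solar system requires a very small $q$. Hence $u$, and with it $c_T$, must change rapidly. Equations~(\ref{delay}) and (\ref{Phi}) provide the two tests that we now apply.

\section{Constraints from space experiments and GW170817}
\label{sec4}

Cassini gives $\gamma-1=(2.1\pm2.3)\times10^{-5}$~\cite{Cassini}, ranging to MESSENGER gives $\beta-1=(-2.7\pm3.9)\times10^{-5}$~\cite{Park}, and lunar laser ranging gives $\alpha_1=(-8\pm9)\times10^{-5}$~\cite{LLR}. We adopt ranges that contain the three-sigma intervals,
\begin{gather}
|\gamma-1|\le10^{-4},\qquad|\beta-1|\le2\times10^{-4},\nonumber\\
|\alpha_1|\le4\times10^{-4}.
\label{data}
\end{gather}
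Equation~(\ref{alphas}) then gives $|\eta-1|\le10^{-4}$. For the linear couplings, Eqs.~(\ref{etagamma}), (\ref{beta}) and (\ref{kappalin}) give $|\kappa-\frac12|\le7\times10^{-4}$ and
\begin{gather}
|p-1|\le5\times10^{-4},\qquad|q|\le6\times10^{-4},\nonumber\\
c_0\le1.001 .
\label{pq}
\end{gather}
These margins also cover the difference, of order $10^{-4}$ in $u$, between the solar system and the cosmic mean.

The gamma rays of GRB 170817A arrived $1.74\pm0.05$~s after GW170817, from a distance $D\ge26$~Mpc. Following Ref.~\cite{LVC}, we allow an emission lag between 0 and 10~s. The delay $\Delta t$ must then lie in a window of width $\tau=10$~s.

For general couplings, Eq.~(\ref{delay}) can be this small only if $c_0-1$ is of order $\kappa U$. We need only the loose conditions $|c_0-1|\le0.01$ and $|\eta-1|\le0.01$, the second of which LARES-2 supplies directly. Equation~(\ref{kappa}) then yields
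\begin{equation}
\kappa\ge0.47
\label{kappabound}
\end{equation}
for either sign of $p$.

The published bound is $-2.6\times10^{-7}\le\gamma_T-\gamma\le1.2\times10^{-6}$~\cite{LVC}, which Eq.~(\ref{kappabound}) violates by six orders of magnitude. With the Galactic model of that paper and $c_0=1$, the GW would have arrived about 40 days early. This comparison alone is not conclusive, however. The constant $c_0$ is free and could cancel the integral in Eq.~(\ref{delay}). Moreover, keeping only some of the masses does not give a lower bound on that integral~\cite{Minazzoli}.

We therefore bound the probability of a cancellation. Single out one body of mass $M$, with potential $G_NM\hat U$. By linearity,
\begin{equation}
\Delta t=T_0+\kappa G_NMI,\qquad I=\int_0^D\hat U\,dl .
\end{equation}
The term $T_0$ contains $c_0$, all other masses and the boundary conditions, and we make no assumption about its size or sign. We assume only that, with these held fixed, $M$ is uncertain by an amount $s$. Precisely, its conditional probability density is at most $1/(\sqrt{2\pi}\,s)$, as for a Gaussian of width $s$.

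The values of $M$ that place $\Delta t$ in the window form an interval of length $\tau/(G_N|\kappa I|)$. The probability of the observed coincidence thus satisfies
\begin{equation}
\mathcal P\le\frac{\tau}{\sqrt{2\pi}\,G_N\,s\,|\kappa I|}.
\label{prob}
\end{equation}
The right side does not depend on $T_0$, so the bound survives averaging over everything that $T_0$ contains. A single body therefore gives a conservative bound on the probability, even though it gives none on the delay.

We choose the outer halo of the Milky Way, modeled as spherical shells with radii $r_h$ between 100 and 300~kpc. The virial mass of the Galaxy is uncertain by about $3\times10^{11}M_\odot$~\cite{BHG}. We take $s=10^{11}M_\odot$, so that $G_Ns=4.9\times10^5$~s. If $\sigma$ is held fixed far from the Galaxy, each shell has
\begin{equation}
I=1+\ln(D/r_h)\ge5.46 .
\end{equation}
If $\sigma$ is held fixed at the observer, as in the prescription of Ref.~\cite{Minazzoli}, then
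\begin{equation}
I=1+\ln(D/r_h)-D/r_h\le-81 .
\end{equation}
No gradient term arises, because a shell exerts no force inside itself. In both cases,
\begin{equation}
\mathcal P\le\frac{1.5\times10^{-6}}{|\kappa|}<4\times10^{-6},
\label{probnum}
\end{equation}
where the last step uses Eq.~(\ref{kappabound}). Even the extreme window $\tau=1100$~s discussed in Ref.~\cite{LVC} gives $\mathcal P<4\times10^{-4}$.

The same result can be expressed as a determination of $G/G_N$. Set aside the solar system values of $\eta$, $\beta$ and $\alpha_1$. By the first inequality in Eq.~(\ref{probnum}), $\mathcal P\ge0.05$ requires $|\kappa|\le3\times10^{-5}$, and then $c_0-1$ is negligible. Equation~(\ref{main}) and the Cassini value of $\gamma$ give
\begin{equation}
\frac{G}{G_N}=\frac{16}{9}\pm3\times10^{-4}.
\label{169}
\end{equation}
The Lense-Thirring precession, and the gradiometer signal of Ref.~\cite{Zhang}, would have to exceed their GR values by $78\%$. This is almost 400 times the uncertainty of LARES-2.

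For the linear couplings, Eq.~(\ref{Phi}) excludes even an accidental cancellation. We assume
\begin{equation}
\rho_r\ge0,\qquad\rho_k\le\rho_m,\qquad0\le\rho_v\le3\rho_m,
\label{cosmo}
\end{equation}
with $\rho_m>0$. These conditions admit every open or flat model and a wide range of closed ones. They also allow the observed dark energy to be assigned either to $\rho_v$ or to $\Lambda$. We require a regular physical metric, $F>0$ and $\Omega>0$, for $0\le z\le0.02$.

We first show that
\begin{equation}
\Omega<1-z/20\qquad(0<z\le0.02).
\label{Omegabound}
\end{equation}
Suppose instead that $\Omega\ge1-z/20$ at some such $z$. Then $y\ge1+0.949z$. Relative to their present values, the first two terms of $\Phi$ increase by
\begin{align}
\rho_m(y^3-1)-\rho_k(y^2-1)&\ge\rho_my^2(y-1)\nonumber\\
&\ge0.949\rho_mz .
\end{align}
Equation~(\ref{pq}) gives $|b-1|\le10^{-3}$, so the radiation term does not decrease. The function $4\Omega^3-3b\Omega^2$ has derivative $6\Omega(2\Omega-b)$. This is positive for $\Omega\ge0.999$ and at most $6.006$ on $[0.999,1]$. The vacuum term therefore decreases by at most
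\begin{equation}
3\rho_m\times6.006\times z/20<0.901\rho_mz .
\end{equation}
In total $\Phi$ would increase, which contradicts its constancy and proves Eq.~(\ref{Omegabound}).

Equation~(\ref{Omegabound}) says that $qu<-z/20$. There are three cases.

(i) If $q=0$, it cannot hold. In particular, the point $a_1=1$, $a_2=0$ admits no expanding solution of this kind, for any $\lambda$.

(ii) If $q>0$, then $u<-1.6$ at $z=0.02$. This makes $F=1+pu$ negative, contrary to regularity.

(iii) If $q<0$, then $u>80z$. Inserting $\Omega<1$ and $F\ge0.9995(1+u)$ in Eq.~(\ref{cT}) gives
\begin{equation}
c_T(z)<\frac{1.002}{\sqrt{1+80z}}\qquad(0<z\le0.02).
\label{slow}
\end{equation}

Only the last case remains to be compared with GW170817. The host galaxy has a Hubble-flow velocity of $3017\pm166$~km/s~\cite{LVC}, so its redshift is $z_s>0.008$. Since that redshift, light has covered the comoving distance $\int_0^{z_s}dz/H$ and the GW has covered $\int_0^{z_s}c_T\,dz/H$. The observed Hubble rate $H$ is constant to about $1\%$ over this range. The average of the bound~(\ref{slow}) is
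\begin{equation}
\frac{2.004}{1+\sqrt{1+80z_s}}<0.88 .
\end{equation}
The GW thus falls short by more than a tenth of a distance exceeding $10^8$ light years. To arrive with the gamma rays, it would have had to leave more than $10^7$ years before them. This excludes the last case.

Finally, we ask what change of the action would restore luminal propagation. Multiply the kinetic term in Eq.~(\ref{action}) by a function $Z(\sigma)=1+Z_1\sigma+\dots$. The new terms are of second post-Newtonian order, so Eqs.~(\ref{etagamma}), (\ref{beta}) and (\ref{alphas}) are unchanged. Equation~(\ref{cone}) becomes $Z\omega^2=nk^2$, and $\kappa$ is replaced by $\kappa-Z_1/(2a_1)$. The data therefore require $Z_1\simeq1$ for the linear couplings. The two cones coincide on every background precisely when
\begin{equation}
Z=n\,\Omega^2/F^2,
\label{repair}
\end{equation}
which includes the condition $\xi=1$. The operator $\sigma(K_{ij}K^{ij}-\lambda K^2)$ has scaling dimension ten, above the marginal value six. It is therefore absent from the power-counting renormalizable action.

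In the extension~(\ref{repair}) with linear couplings, $\xi=1$ gives $a_1=\eta^{-1/2}$. The quantity $X$ is then no longer independent of $\eta$, and Eq.~(\ref{alphas}) becomes
\begin{equation}
\alpha_2=(\eta-1)\left[1+\frac{\eta-1}{(1+\sqrt\eta)^2}\,\frac{3\lambda-1}{\lambda-1}\right].
\end{equation}
For $|\lambda-1|\ge10^{-3}$ we have $|(3\lambda-1)/(\lambda-1)|\le2003$. With $|\eta-1|\le10^{-4}$, the bracket differs from one by less than $0.051$. The alignment of the solar spin with the planetary orbits gives $|\alpha_2|<2.4\times10^{-7}$~\cite{Nordtvedt}, assuming that they were aligned at formation and that the preferred frame is the cosmic rest frame. Hence
\begin{equation}
\left|\frac{G}{G_N}-1\right|\le2.6\times10^{-7}.
\label{final}
\end{equation}

\section{Conclusions}
\label{sec5}

We have shown that in covariant Horava-Lifshitz gravity the strength of the gravitomagnetic field determines the Shapiro delay of gravitational waves. Frame dragging requires $G/G_N=1$, while GW170817 requires $G/G_N=16/9$. The intervals obtained from gradiometry forecasts, laser ranging and PPN tests are thereby replaced by an empty allowed region.

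The exclusion rests on two independent arguments. The first holds for arbitrary smooth coupling functions and needs no cosmological model. It is statistical, and limits the probability of the observed coincidence to $4\times10^{-6}$ under the stated uncertainty in the Galactic mass. The second holds for the linear couplings and the matter content~(\ref{cosmo}). It leaves either no regular expanding solution or a delay above $10^7$ years.

Both arguments assume the projectable action and a universal matter coupling, and both use the post-Newtonian solution in the solar system. Apart from case (i) above, they do not cover values of $\lambda$ so close to one that this solution fails. The earlier bounds do not cover those values either. We make no claim about the nonprojectable theory.

The luminal extension~(\ref{repair}) escapes both arguments. For $|\lambda-1|\ge10^{-3}$, existing data confine its ratio $G/G_N$ by Eq.~(\ref{final}), four orders of magnitude more tightly than the gradiometer forecast or LARES-2. Whether the required operator can arise from a renormalizable completion, as the matter coupling does in Ref.~\cite{LMWZ}, remains open.

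\begin{thebibliography}{99}
\bibitem{Horava} P. Ho\v{r}ava, Phys. Rev. D \textbf{79}, 084008 (2009).
\bibitem{HMT} P. Ho\v{r}ava and C. M. Melby-Thompson, Phys. Rev. D \textbf{82}, 064027 (2010).
\bibitem{daSilva} A. M. da Silva, Class. Quantum Grav. \textbf{28}, 055011 (2011).
\bibitem{LMW} K. Lin, S. Mukohyama and A. Wang, Phys. Rev. D \textbf{86}, 104024 (2012).
\bibitem{LMWZ} K. Lin, S. Mukohyama, A. Wang and T. Zhu, Phys. Rev. D \textbf{89}, 084022 (2014).
\bibitem{Radicella} N. Radicella, G. Lambiase, L. Parisi and G. Vilasi, arXiv:1408.1247.
\bibitem{Zhang} L.-D. Zhang, L.-F. Li, P. Xu, X. Bian and Z. Luo, arXiv:2410.09429.
\bibitem{LARES2} I. Ciufolini et al., Nature \textbf{655}, 332 (2026).
\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature \textbf{425}, 374 (2003).
\bibitem{LLR} J. M\"uller, K. Nordtvedt and D. Vokrouhlick\'y, Phys. Rev. D \textbf{54}, R5927 (1996).
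\bibitem{LVC} B. P. Abbott et al., Astrophys. J. Lett. \textbf{848}, L13 (2017).
\bibitem{GSS} A. E. G\"umr\"uk\c{c}\"uo\u{g}lu, M. Saravani and T. P. Sotiriou, Phys. Rev. D \textbf{97}, 024032 (2018).
\bibitem{Boran} S. Boran, S. Desai, E. O. Kahya and R. P. Woodard, Phys. Rev. D \textbf{97}, 041501 (2018).
\bibitem{Minazzoli} O. Minazzoli, N. K. Johnson-McDaniel and M. Sakellariadou, Phys. Rev. D \textbf{100}, 104047 (2019).
\bibitem{Nusser} A. Nusser, Astrophys. J. Lett. \textbf{821}, L2 (2016).
\bibitem{WangWu} A. Wang and Y. Wu, Phys. Rev. D \textbf{83}, 044031 (2011).
\bibitem{Huang} Y. Huang, A. Wang and Q. Wu, arXiv:1201.4630.
\bibitem{Will} C. M. Will, \emph{Theory and Experiment in Gravitational Physics}, 2nd ed. (Cambridge University Press, 2018).
\bibitem{Park} R. S. Park et al., Astron. J. \textbf{153}, 121 (2017).
\bibitem{BHG} J. Bland-Hawthorn and O. Gerhard, Annu. Rev. Astron. Astrophys. \textbf{54}, 529 (2016).
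\bibitem{Nordtvedt} K. Nordtvedt, Astrophys. J. \textbf{320}, 871 (1987).
\end{thebibliography}

\end{document}
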